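\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\id}{\mathsf{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Flat maps of arbitrary order]{Flat maps of arbitrary order between strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
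\maketitle

\section{Introduction}

This paper is concerned with holomorphic maps $F$ that send a strongly pseudoconvex domain $D\subset\C^{n+1}$, $n\ge1$, into another one $D'$ and that behave, to high order at a boundary point, like an equivalence. By the work of Poincar\'e \cite{Po}, Tanaka \cite{Ta}, Chern--Moser \cite{CM} and Fefferman \cite{F}, true equivalences are rare. Bracci and Zaitsev \cite{BZ} proposed to keep the inclusion $F(D)\subset D'$ and to grade $F$ by the order to which it agrees with the identity in Chern--Moser coordinates. They settled the orders one and two. {\em For which pairs of domains can a prescribed order $k\ge3$ be reached?} We answer this question for every $k$, outside a set of pairs of infinite codimension, and we show that on the remaining set it is in general undecidable.

The problem is local at two smooth strongly pseudoconvex boundary points. We place both at the origin of $\C^n_z\times\C_w$, $w=u+iv$, and write $D=D_\phi$, $D'=D_{\phi'}$, where
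\begin{equation}\label{dom}
D_\phi:=\{v>\|z\|^2+\phi(z,\bar z,u)\},\qquad \phi=O(3).
\end{equation}
Here $O(m)$ means that all derivatives of order less than $m$ vanish at $0$. Thus $D_0$ is the Siegel domain. We give weight $1$ to $z,\bar z$ and weight $2$ to $u,w$. By $\J(D,D')$ we denote the set of germs at $0$ of holomorphic maps from $D$ into $D'$ that fix $0$ and are smooth up to the boundary.

\begin{Def}[\cite{BZ}]
A germ $F\in\J(D,D')$ is {\em $k$-flat} if $F=\id+O(k+1)$ in some coordinates in which $\partial D$ and $\partial D'$ are in Chern--Moser normal form.
\end{Def}

\begin{Rem}
For a smooth boundary the normal form is only formal. With $k$ fixed, we call holomorphic coordinates {\em normal} if the Chern--Moser conditions hold for the terms of weight at most $2k+4$. The remaining terms are normalized by maps of the form $\id+O(k+1)$, so a higher cut-off, or the full normal form, gives the same $k$-flat germs.
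\end{Rem}

It is proved in \cite{BZ} that $1$-flat germs always exist, and that $2$-flat germs exist precisely when the boundaries are equivalent up to weighted order $5$. (Equivalence up to weighted order $m$ means that $\phi-\phi'$ has no terms of weight $\le m$ in suitable coordinates.) For $k\ge3$ the closest earlier results known to us are the uniqueness theorems for self-maps of Burns--Krantz \cite{BK}, Huang \cite{Hu} and Baracco--Zaitsev--Zampieri \cite{BZZ}.

The first two cases suggest that $k$-flat germs should correspond to equivalence up to weighted order $2k+1$. This turns out not to be sufficient for any $k\ge3$, and not to be necessary for any $k\ge4$. The correct condition consists of a vanishing condition and an inequality. For the first, put
\begin{equation}\label{omega}
\omega_k:=\begin{cases}\|z\|^8+u^{k+1}&\text{for $k$ odd},\\ \|z\|^8+\|z\|^2u^k+u^{k+2}&\text{for $k$ even}.\end{cases}
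\end{equation}
For the second, let $P$ be the component of weight $8$ of $\phi-\phi'$, and let
\[
L(f,g):=\big(\Im g-2\Re\la f,z\ra\big)\big|_{w=u+i\|z\|^2},\qquad \la f,z\ra:=\textstyle\sum f_j\bar z_j,
\]
be the Chern--Moser operator. Let $\X_k$ be the space of holomorphic polynomial maps $X=(f,g)=O(k+1)$ with $f$ of weight $7$ and $g$ of weight $8$, which for $k\ge4$ are also required to be independent of $w$. Define
\begin{equation}\label{sigma}
\sigma_k:=\sup\{c\in\R:\ P+LX\ge c\|z\|^8\text{ on $\C^n\times\R$ for some }X\in\X_k\}.
\end{equation}
Our main result is the following.

\begin{Thm}\label{main}
Let $k\ge3$ and let $D_\phi$, $D_{\phi'}$ be given in normal coordinates.
\begin{enumerate}
\item If $\J(D_\phi,D_{\phi'})$ contains a germ $\id+O(k+1)$, then $\phi-\phi'=O(\omega_k)$ and $\sigma_k\ge0$.
\item If $\phi-\phi'=O(\omega_k)$ and $\sigma_k>0$, then it contains a polynomial germ $\id+O(k+1)$.
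\end{enumerate}
\end{Thm}

Both conditions involve finitely many Taylor coefficients. The first says that the boundaries osculate to seventh order along the chain $\{z=0\}$, up to an error that decreases as $k$ grows. For $k\ge4$ it makes $P$ independent of $u$, and for $k\ge8$ we then have simply $\sigma_k=\min_{\|z\|=1}P$. For instance, if $n=1$ and $\phi-\phi'=|z|^8+u^l\Re(z^4\bar z^2)$ with $l\ge2$, a germ $\id+O(k+1)$ exists exactly for $k<4l$.

\begin{Cor}\label{cor}
Let $k\ge3$.
\begin{enumerate}
\item In normal coordinates, $\phi-\phi'=O(\omega_k)$ if and only if there is a germ $\id+O(k+1)$ in $\J(D_{\phi+s\|z\|^8},D_{\phi'})$ for some $s\in\R$. In that case $\sigma_k$ is finite, and such a germ exists for all $s>-\sigma_k$ and for no $s<-\sigma_k$.
\item If a $k$-flat germ exists, the boundaries are equivalent up to weighted order $7$. For no $k$ can $7$ be replaced by $8$.
\end{enumerate}
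\end{Cor}

Two matters remain: the borderline case $\sigma_k=0$, and the choice of normal coordinates. The next theorem deals with both. In Arnol'd's terminology \cite{A}, it says that the existence problem is algebraically solvable. Let $J_N$ be the space of $2N$-jets at $0$ of pairs $(\phi,\phi')$ as in \eqref{dom}, not necessarily normalized.

\begin{Thm}\label{alg}
Let $k\ge3$. The functions $\mu_N\colon J_N\to[-\infty,+\infty]$, $N\ge k+3$, defined in \eqref{mu} below are semialgebraic and have the following properties.
\begin{enumerate}
\item If $\mu_N>0$ for some $N$, there is a polynomial $k$-flat germ.
\item If $\mu_N<0$ for some $N$, there is no $k$-flat germ.
\item The set $\{\mu_N=0\}$ has codimension at least $N-k-2$ in $J_N$.
\item If $n=1$, $k\ge4$ and the boundaries are not equivalent up to weighted order $8$, then a $k$-flat germ exists if and only if $\mu_{1250k}>0$.
\end{enumerate}
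\end{Thm}

Hence, outside a set of infinite codimension, {\em a $k$-flat germ exists if and only if some $\mu_N$ is positive}. One would like to remove the exceptional set, at least for analytic or polynomial boundaries. This cannot be done, even when the target is the ball.

\begin{Thm}\label{neg}
Let $k\ge3$ and $D'=D_0$.
\begin{enumerate}
\item For every $n\ge1$ there are smooth $\phi_+,\phi_-$ with zero Taylor series such that $D_{\phi_+}$ admits a $k$-flat germ into $D'$ and $D_{\phi_-}$ does not.
\item For every $n\ge2$ there is a real-analytic $\phi$ such that $\mu_N=0$ for all $N$, but $D_\phi$ admits no $k$-flat germ into $D'$.
\item There is $n_0$, independent of $k$, such that for each $n\ge n_0$ no algorithm decides, given $\phi\in\Q[\Re z,\Im z]$ with $\phi=O(3)$, whether $D_\phi$ admits a $k$-flat germ into $D'$.
\end{enumerate}
\end{Thm}

We do not know whether (2) holds for $n=1$.

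The paper is arranged as follows. Section 2 contains the proofs of Theorem~\ref{main} and Corollary~\ref{cor}. As in \cite{BZ}, we extract nonnegative leading terms from the inclusion $F(D)\subset D'$, and we modify the correction terms used there. The new feature is that the ratio of the weights of $z$ and $u$ is allowed to vary. Section 3 is devoted to Theorem~\ref{alg}. In Section 4 we encode interpolation problems and linear differential equations in the mapping problem and deduce Theorem~\ref{neg}. Some elementary lemmas are deferred to the Appendix.

\section{Higher order jets for $k$-flat maps}

All statements concern small neighborhoods of $0$. For a smooth map $F=(z+f,w+g)$ fixing $0$, restrict the defining function of $D'$ to $F(\partial D)$:
\begin{equation}\label{E}
E_F(z,u):=\phi(z,u)+\Im g-2\Re\la f,z\ra-\|f\|^2-\phi'(z+f,u+\Re g).
\end{equation}
Here $f,g$ are evaluated at $w=u+i\|z\|^2+i\phi(z,u)$, and we suppress the conjugate variables. If $F\in\J(D,D')$, then $E_F\ge0$. Conversely, suppose that $F$ is holomorphic, $\lambda_F:=1+g_w(0)>0$ and $E_F\ge0$. Then $F\in\J(D,D')$, because the pull-back of the defining function of $D'$ increases with $v$.

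In the rest of this section $k\ge3$, the coordinates are normal, and $\Delta:=\phi-\phi'$. Recall from \cite{CM} what normality means. Up to weight $2k+4$, the Taylor series of $\phi$ contains only components $\phi_{a\bar b}$ of type $(a,b)$ in $(z,\bar z)$ with $a,b\ge2$, and
\[
\tr\phi_{2\bar2}=\tr^2\phi_{3\bar2}=\tr^3\phi_{3\bar3}=0,
\]
where $\tr$ is the Laplacian in $z$, up to a constant factor. The same holds for $\phi'$. Consequently the normalized terms of degree less than $8$ in $(z,\bar z)$ have mean zero on the sphere $\|z\|=1$.

Moreover, $\phi'$ is the sum of a polynomial vanishing to order four along $\{z=0\}$ and of a term $o(\|z\|^8+|u|^{k+2})$. Hence \eqref{E} gives
\begin{equation}\label{lin}
\begin{split}
E_F={}&\Delta+\Im g-2\Re\la f,z\ra\\
&+O\big(\|z\|^3\|f\|+\|z\|^4|g|+\|f\|^2+|g|^2\big)+o(\omega_k).
\end{split}
\end{equation}

Let $\Gamma$ be the Newton polygon of $\omega_k$, that is, the convex hull of the quadrants $(j,l)+\R_{\ge0}^2$, where $\|z\|^ju^l$ runs over the terms of \eqref{omega}. For both parities of $k$,
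\begin{equation}\label{Gamma}
(8,0),\ (2,k),\ (1,k+1),\ (0,k+2)\in\Gamma,\qquad \Gamma\subset\{j+2l\ge8\}.
\end{equation}
If $k\ge4$, the only point of $\Gamma$ on the line $j+2l=8$ is $(8,0)$.

We write the Taylor series of $\Delta$ and of $F-\id$, for $F\in\J(D,D')$, as
\[
\Delta\sim\sum\Delta_{j,l}(z,\bar z)u^l,\qquad f\sim\sum f_{j,l}(z)w^l,\qquad g\sim\sum g_{j,l}(z)w^l,
\]
with coefficients homogeneous of degree $j$. A pair $(j,l)$ with $j\ge1$ will be called {\em active} if at least one of $\Delta_{j,l}$, $g_{j,l}$, $f_{j-1,l}$ is nonzero.

\begin{Lem}\label{active}
If $F=\id+O(k+1)$ belongs to $\J(D,D')$, then every active pair lies in $\Gamma$.
\end{Lem}

\begin{proof}
Suppose not. By Lemma~\ref{expose} there is $\tau>1/2$ such that $\tau j+l$ attains its minimum $m$ over the active pairs at a single pair $(j,l)$, and $m$ is smaller than its minimum over $\Gamma$. In particular $(j,l)\notin\Gamma$ and
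\begin{equation}\label{m}
m<k+2\tau,\qquad m<k+2,\qquad m<k+1\ \text{ if $k$ is odd}.
\end{equation}

We claim that the polynomial
\[
Q:=\Delta_{j,l}+\Im g_{j,l}-2\Re\la f_{j-1,l},z\ra
\]
takes a negative value. By \eqref{Gamma} we have $j\le7$ and $j+2l<2k+4$. So $\Delta_{j,l}$ is normalized and has mean zero on the sphere. If $j\le2$, then $f_{j-1,l}=0$, for otherwise $j-1+l\ge k+1$, and \eqref{Gamma} would put $(j,l)$ in $\Gamma$. Thus the second summand of $Q$ has types $(j,0),(0,j)$ with $j\ge1$, and the third has types $(j-1,1),(1,j-1)$ with $j\ge3$. Both have mean zero. The three summands have no type in common, so $Q\not\equiv0$. Since $Q$ has mean zero, $Q(\xi)<0$ for some $\xi$, as claimed.

Now evaluate \eqref{lin} at $z=\eps^\tau\xi$, $u=\eps$, as $\eps\to0^+$. On this curve $\omega_k=o(\eps^m)$ and
\[
w=\eps+O(\eps^{2\tau}+\eps^{k+2})=\eps(1+o(1)).
\]
By \eqref{m}, $w^{k+1}=\eps^{k+1}+o(\eps^m)$. Also $\Delta(0,u)=o(|u|^{k+2})$ by normality. Taylor's formula of sufficiently high order therefore yields
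\begin{gather*}
\Delta=\eps^m\Delta_{j,l}(\xi)+o(\eps^m),\qquad f=\eps^{m-\tau}\big(f_{j-1,l}(\xi)+o(1)\big),\\
g=g_{0,k+1}\eps^{k+1}+\eps^mg_{j,l}(\xi)+o(\eps^m).
\end{gather*}
If $k$ is odd, the first term of $g$ is $o(\eps^m)$. If $k$ is even, it is real, because $E_F(0,u)=u^{k+1}\Im g_{0,k+1}+O(u^{k+2})$ does not change sign.

These expansions and \eqref{m} show that $\|z\|^3\|f\|$, $\|z\|^4|g|$ and $|g|^2$ are $o(\eps^m)$. The terms of $f$ that do not contain $z$ contribute $O(\eps^{k+1})$, and the rest of $f$ is both $O(\eps^{m-\tau})$ and $o(\eps^\tau)$. Hence $\|f\|^2=o(\eps^m)$ as well. We obtain $E_F=\eps^m(Q(\xi)+o(1))<0$, a contradiction.
\end{proof}

Put $\varrho:=(\|z\|^4+u^2)^{1/4}$. Suppose that $\Delta=O(\omega_k)$ and that $F-\id$ equals $X\in\X_k$ plus terms of higher weight in each component. Since $\omega_k=O(\varrho^8)$, \eqref{lin} becomes
\begin{equation}\label{eight}
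E_F=P+LX+o(\varrho^8).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Lemma~\ref{active} and normality, $\Delta_{j,l}=0$ outside $\Gamma$. So $\Delta=O(\omega_k)$ by Lemma~\ref{AMGM}. Next, $g_{0,l}=0$ for $l\le k$. Together with Lemma~\ref{active} and \eqref{Gamma}, this shows that $f$ has no terms of weight below $7$ and $g$ has none below $8$. For $k\ge4$ it also shows that the terms of these two weights do not depend on $w$. Thus \eqref{eight} holds with some $X\in\X_k$. By weighted homogeneity $P+LX\ge0$, and so $\sigma_k\ge0$.

(2) Choose $X\in\X_k$ and $c>0$ with $P+LX\ge c\|z\|^8$. Let first $k=3$. We have
\begin{equation}\label{w4}
L(0,iw^4)=u^4-6u^2\|z\|^4+\|z\|^8\ge\tfrac12u^4-17\|z\|^8.
\end{equation}
For $F:=\id+X+\frac{c}{18}(0,iw^4)$, formula \eqref{eight} gives
\[
E_F\ge\tfrac c{18}\big(\|z\|^8+\tfrac12u^4\big)+o(\varrho^8)\ge0.
\]

Now let $k\ge4$. Then $P=\Delta_{8,0}$, and $X$ depends only on $z$. Put $\omega_k^*:=\omega_k-\|z\|^8$. By Lemma~\ref{AMGM},
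\[
|\Delta-P|\le\tfrac c2\|z\|^8+C\omega_k^*
\]
for some $C>0$. Set
\[
F:=\id+X+(0,(C+1)\gamma(w)),\qquad \gamma(w):=\begin{cases}iw^{k+1},&k\text{ odd},\\ w^{k+1}+iw^{k+2},&k\text{ even}.\end{cases}
\]
On $\partial D$ we have $v=\|z\|^2+O(\|z\|^4+|u|^{k+2})$. Let $k'\ge6$ be the even one of $k+1$, $k+2$. Then
\[
\Re w^{k'}=u^{k'}+O(u^{k'-2}v^2+v^{k'})=u^{k'}+o(\omega_k),
\]
because $|u|^{k'/2}\|z\|^4\le\omega_k$ and $k'-2>k'/2$. For even $k$ we also have
\[
\Im w^{k+1}=(k+1)u^kv+O(u^{k-2}|v|^3+|v|^{k+1})=(k+1)u^k\|z\|^2+o(\omega_k),
\]
because $|u|^{k/2}\|z\|^5\le\omega_k$ and $k-2\ge k/2$. In both cases $\Im\gamma\ge\omega^*_k+o(\omega_k)$. Finally, $f=O(\|z\|^7)$ and $g=O(\|z\|^8+|u|^{k+1})$, so all error terms in \eqref{lin} are $o(\omega_k)$. Therefore
\[
E_F=\Delta+LX+(C+1)\Im\gamma+o(\omega_k)\ge\tfrac c2\|z\|^8+\omega_k^*+o(\omega_k)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
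(1) Adding $s\|z\|^8$ to $\phi$ does not affect normality or the condition $\Delta=O(\omega_k)$, and it adds $s$ to $\sigma_k$. So we only have to check that $\sigma_k$ is finite when $\Delta=O(\omega_k)$. For $k\ge4$ we have $P=O(\|z\|^8)$, whence $\sigma_k>-\infty$. For $k=3$ the same follows from $P=O(\|z\|^8+u^4)$ and \eqref{w4}.

For the upper bound, put $z=\sqrt{\sin\vartheta}\,\xi$ and $u=\cos\vartheta$, with $\|\xi\|=1$ and $0\le\vartheta\le\pi$. The mean of $LX$ over $\xi$ has the form $\Im(ae^{4i\vartheta})-2\sin\vartheta\,\Re(be^{3i\vartheta})$, and its integral in $\vartheta$ is zero. Integrating the inequality in \eqref{sigma} thus bounds $c$ from above.

(2) The first assertion holds because $\omega_k=O(\varrho^8)$. The inclusion $D_{\|z\|^8}\subset D_0$ is $k$-flat for every $k$. By the uniqueness of the normal form \cite{CM}, these two boundaries are not equivalent up to weighted order $8$.
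\end{proof}

\section{Finite jets in the borderline case}

We now work in arbitrary coordinates satisfying \eqref{dom}. Call a germ $G$ of a biholomorphism of $(\C^{n+1},0)$ {\em admissible} if it takes the form $\id+O(k+1)$ in some normal coordinates for $D$ and $D'$. No inclusion is required. Note that $\lambda_G>0$. For $N\ge k+3$ define
\begin{equation}\label{mu}
\mu_N(\phi,\phi'):=\sup_{G\text{ admissible}}\ \liminf_{(z,u)\to0}\frac{E_G(z,u)}{\lambda_G\,(\|z\|^2+u^2)^N}.
\end{equation}

\begin{Lem}\label{prop}
The number $\mu_N$ depends only on the $2N$-jet of $(\phi,\phi')$ and is a semialgebraic function of it. If $\mu_N>0$ then $\mu_{N+1}=+\infty$, and if $\mu_N<0$ then $\mu_{N+1}=-\infty$. Furthermore,
\begin{equation}\label{shift}
\mu_N\big(\phi+s(\|z\|^2+u^2)^N,\phi'\big)=\mu_N(\phi,\phi')+s,\qquad s\in\R.
\end{equation}
\end{Lem}

\begin{proof}
The lower limit in \eqref{mu} depends only on the $2N$-jet of $E_G$, which is a polynomial function of the $2N$-jets of $G,\phi,\phi'$. Whether a change of coordinates $h$ normalizes $D_\phi$ is a semialgebraic condition on the $(2k+4)$-jets of $h$ and $\phi$. Admissibility means that $h'\circ G-h=O(k+1)$ for some normalizing maps $h$ and $h'$ of the two domains. So $G$, $h$, $h'$ may be restricted to polynomials of degree at most $2N$, and the first assertion follows from the Tarski--Seidenberg theorem \cite{BCR}.

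The second assertion is immediate from \eqref{mu}. The perturbation in \eqref{shift} does not change the set of admissible maps, as $2N>2k+4$, and it changes $E_G$ by $(\lambda_Gs+o(1))(\|z\|^2+u^2)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
If $\mu_N>0$, some admissible polynomial $G$ has $E_G\ge0$, and so is a $k$-flat germ. If $F$ is a $k$-flat germ, its Taylor polynomial of degree $2N$ is admissible and shows that $\mu_N\ge0$. This proves (1) and (2).

For (3) we use the dimension count familiar from the problem of local minima. Let $Z_N:=\{\mu_N=0\}$. By \eqref{shift}, each line in $J_N$ with direction $((\|z\|^2+u^2)^N,0)$ meets $Z_N$ at most once. Hence the semialgebraic set $Z_N$ has positive codimension in every fibre of the projection $J_N\to J_{N-1}$. For $N>k+3$ this projection maps $Z_N$ into $Z_{N-1}$, by Lemma~\ref{prop}. The bound follows by induction on $N$.

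For (4), let $F$ be $k$-flat. It suffices to find $N\le1250k$ with $\mu_N>0$. This inequality says that some admissible map sends each $Z\in\partial D$ into $\overline{D'}$ at distance at least $c\|Z\|^{2N}$ from $\partial D'$, with $c>0$. It is thus independent of coordinates, and we may use normal ones in which $F=\id+O(k+1)$.

By the proof of Theorem~\ref{main}(1), $E_F=Q+o(\varrho^8)$, where $Q=P+LX\ge0$ is a form of degree $8$ in $(z,\bar z)$ alone. By hypothesis $P\ne0$. As $P$ and $LX$ have different types, $Q\ne0$. Hence $Q$ vanishes on at most four real lines $\R e^{i\beta_\nu}$. Dirichlet's approximation theorem gives an integer $1\le q\le5^4$ such that all the numbers $2kq\beta_\nu/\pi$ are within $1/5$ of an integer. Put $N:=2kq$, so that $k+3\le N\le1250k$. Then $\Re z^{2N}>0$ on these lines away from $0$. Since $N$ is even, for large $C$ the weighted homogeneous polynomial
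\[
T:=\Re\big((u+i|z|^2)^N+Cz^{2N}\big)
\]
is positive on the compact set $\{Q=0,\ \varrho=1\}$. Indeed, on this set the first summand is positive near $z=0$, and the second is nonnegative and dominates elsewhere. So for some $c>0$, every point satisfies $T\ge c\varrho^{2N}$ or $Q\ge c\varrho^8$.

Let $\widetilde F:=F+(0,iw^N+iCz^{2N})$. By \eqref{E},
\[
E_{\widetilde F}=E_F+T+o(\varrho^{2N})=Q+o(\varrho^8).
\]
Use the first expression and $E_F\ge0$ where $T\ge c\varrho^{2N}$, and the second expression elsewhere. This gives $E_{\widetilde F}\ge\frac c2\varrho^{2N}$ near $0$. The Taylor polynomial of $\widetilde F$ of degree $2N$ is admissible, and $2\varrho^2\ge|z|^2+u^2$ near $0$. Hence $\mu_N>0$.
\end{proof}

\section{Flat maps into the Siegel domain}

We shall use the local Burns--Krantz theorem \cite[Corollary 1.2]{BZZ}: {\em if $D\subset\C^m$, $m\ge2$, is strongly pseudoconvex at $0\in\partial D$, then a germ at $0$ of a holomorphic self-map of $D$ of the form $Z+o(\|Z\|^3)$ is the identity.} We first dispose of the choice of normal coordinates.

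\begin{Lem}\label{frames}
If $\phi=O(2k+5)$, then $\J(D_\phi,D_0)$ contains a $k$-flat germ if and only if it contains a germ $\id+O(k+1)$.
\end{Lem}

\begin{proof}
The given coordinates are normal, which proves one implication. Conversely, let $h'\circ F\circ h^{-1}=\id+O(k+1)$, where $h$ and $h'$ are normalizing maps. Both put the quadric $\partial D_0$ in normal form up to weight $2k+4$. By the uniqueness statement of \cite{CM}, each agrees with an automorphism of $D_0$ fixing $0$, up to weight $2k+3$ in the $z$-component and $2k+4$ in the $w$-component. Hence $F=\Phi+O(k+1)$ for such an automorphism $\Phi$, and $\Phi^{-1}\circ F$ is as required.
\end{proof}

Now let $n\ge2$ and write $z=(x,t)\in\C^{n-1}\times\C$. Let $\Omega:=\{(x,w):v>\|x\|^2\}$. Fix $d>2k+4$ with $d\equiv4\pmod6$. To smooth real functions $\Theta(x)\ge0$ and $\psi(x)$ we associate
\begin{equation}\label{gadget}
\phi:=|t|^{d-6}(\Im t^3)^2+|t|^d\,\Theta(x)+2\psi(x)\,|t|^2\Re t^{d-1}.
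\end{equation}

\begin{Pro}\label{interp}
Let $k\ge3$ and let $\phi$ be given by \eqref{gadget}.
\begin{enumerate}
\item If there is a holomorphic germ $b(x)$ at $0$ with
\begin{equation}\label{b}
|\Re b-\psi|\le C\sqrt\Theta,
\end{equation}
then $\J(D_\phi,D_0)$ contains a $k$-flat germ.
\item If $\J(D_\phi,D_0)$ contains a $k$-flat germ, then \eqref{b} holds on $\partial\Omega$ near $0$ for some germ $b(x,w)$ that is holomorphic in $\Omega$ and smooth up to the boundary.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) Take $F:=(x,\,t+b(x)t^d,\,w+iAt^{d+2})$ with $A>0$. Then
\[
E_F=\phi-2|t|^2\Re(bt^{d-1})+A\Re t^{d+2}-|b|^2|t|^{2d}.
\]
Write $t=se^{i\vartheta}$ with $s>0$, and $\kappa:=|\sin3\vartheta|$. Since $3$ divides $d-1$ and $6$ divides $d+2$, we have $\sin(d-1)\vartheta=O(\kappa)$ and $\cos(d+2)\vartheta=1+O(\kappa^2)$. So, with $C_1$ independent of $A$,
\[
s^{-d}E_F\ge\kappa^2+\Theta-C_1s(\kappa+\sqrt\Theta)+As^2(1-C_1\kappa^2)-C_1s^d.
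\]
Here $C_1s(\kappa+\sqrt\Theta)\le\frac12(\kappa^2+\Theta)+C_1^2s^2$. With $A=C_1^2+1$ we get $E_F\ge0$ for small $s$.

(2) By Lemma~\ref{frames} we may take $F=\id+O(k+1)$. Expand it in $t$:
\[
F\sim\Big(x+\sum f_jt^j,\ t+\sum b_jt^j,\ w+\sum g_jt^j\Big).
\]
The coefficients are functions of $(x,w)$, holomorphic in $\Omega$ and smooth up to the boundary. On $\partial\Omega$ put $a_j:=g_j-2i\la f_j,x\ra$. If $a_j=0$, then applying the tangential Cauchy--Riemann operators gives $f_j=0$, and then $g_j=0$, on $\partial\Omega$. By Lemma~\ref{slices}(1) they vanish in $\Omega$ too.

The map $(x+f_0,w+g_0)$ is a germ of a self-map of $\Omega$ of the form $\id+O(4)$. By the local Burns--Krantz theorem, $f_0=g_0=0$. Then $E_F|_{t=0}=-|b_0|^2$, so $b_0=0$. We show by induction that
\begin{equation}\label{low}
f_j=g_j=b_{j-1}=0\qquad(1\le j<d).
\end{equation}
Fix $(x,u)$ and expand $E_F$ in $(t,\bar t)$. If \eqref{low} holds for the indices below $j$, there are no terms of degree less than $j$. The part of degree $j$ must then be nonnegative, and it equals
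\[
\Im(a_jt^j)-2\Re(b_{j-1}t^{j-1}\bar t),
\]
with the additional term $-|b_1t|^2$ when $j=2$. For $j=2$, averaging over $|t|=1$ gives $\Re b_1\le0$ on $\partial\Omega$. Since $b_1=O(3)$, Lemma~\ref{slices}(2) gives $b_1=0$. Now for every $j$ the displayed expression has mean zero on $|t|=1$, so it vanishes. Thus $a_j=b_{j-1}=0$, which completes the induction.

Next put $t=s\zeta$, with $s$ real and $\zeta^6=1$. By \eqref{low}, the term $i|t|^2+i\phi$ in $w$ and the quadratic term in \eqref{E} affect only degrees $\ge d+2$ in $t$. Therefore
\[
E_F=s^dA_\zeta+s^{d+1}B_\zeta+O(s^{d+2})
\]
uniformly in $(x,u)$, where
\begin{align*}
A_\zeta&=\Theta+\Im(a_d\zeta^4)-2\Re(b_{d-1}\zeta^2),\\
B_\zeta&=2\zeta^3(\psi-\Re b_d)+\Im(a_{d+1}\zeta^5).
\end{align*}
So $A_\zeta+sB_\zeta+C_2s^2\ge0$ for $s$ in a fixed interval around $0$. This gives $A_\zeta\ge0$ and $|B_\zeta|\le C_3\sqrt{A_\zeta}$: take $s$ to be a small fixed multiple of $\pm\sqrt{A_\zeta}$, or let $s\to0$ if $A_\zeta=0$. Summing over the sixth roots of unity, we find
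\[
\sum_\zeta A_\zeta=6\Theta,\qquad\sum_\zeta\zeta^3B_\zeta=12(\psi-\Re b_d).
\]
Hence \eqref{b} holds for $b=b_d$.
\end{proof}

Condition \eqref{b} is flexible enough to express a differential equation. We replace derivatives by new unknowns that depend on only some of the variables. This device is known from Artin approximation with constraints; see the survey \cite{R}.

\begin{Pro}\label{pde}
Given polynomials $p_\alpha\in\Q[\xi_1,\dots,\xi_r]$, $|\alpha|\le\delta$, one can compute polynomials $\Theta\ge0$ and $\psi$ in $\Q[\Re x,\Im x]$, with $n$ depending only on $r$ and $\delta$, with the following property. For $\phi$ as in \eqref{gadget}, $\J(D_\phi,D_0)$ contains a $k$-flat germ if and only if
\begin{equation}\label{eq}
\sum_{|\alpha|\le\delta}p_\alpha\,\partial^\alpha h=1
\end{equation}
has a holomorphic solution near $0\in\C^r$.
\end{Pro}

\begin{proof}
Consider a vector $H=(h,h_*,(h_\alpha)_{|\alpha|\le\delta+1})$ of $q$ functions of $(\xi,\eta)\in\C^r\times\C^r$, subject to the conditions
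\begin{enumerate}
\item[(a)] $\Im h=0$ when $\eta\in\R^r$;
\item[(b)] $\Im h_\alpha=0$ for $|\alpha|\le\delta$ when $\xi\in\R^r$;
\item[(c)] $h_*=0$ and $h=\sum_{|\alpha|\le\delta+1}h_\alpha\,(\eta-\xi)^\alpha/\alpha!$ when $\xi,\eta\in\R^r$;
\item[(d)] $h_*=\xi_1\eta_1\big(\sum_{|\alpha|\le\delta}p_\alpha(\xi)h_\alpha-1\big)$ when $\xi,\eta\in i\R^r$.
\end{enumerate}
One non-holomorphic solution $H^0$ has $h_*=\Im\xi_1\Im\eta_1$ and all other components zero. Separating real and imaginary parts, we can therefore write (a)--(d) as finitely many conditions
\begin{equation}\label{cond}
\Re\big(c_e\cdot(H-H^0)\big)=0\quad\text{on }V_e.
\end{equation}
Here $V_e$ is a real coordinate subspace, the dot is the bilinear product, and $c_e(\xi,\eta)$ is a vector of polynomials over $\Q(i)$ with one component equal to $1$ or $i$.

Let $x=(\xi,\eta,y)\in\C^{2r+q}$. Because of that constant component,
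\[
S_e:=\{(\xi,\eta,s\,c_e(\xi,\eta)):(\xi,\eta)\in V_e,\ s\in\R\}
\]
is a polynomial graph over a real coordinate subspace. Let $I_e\subset\Q[\Re x,\Im x]$ be the ideal generated by the equations of this graph and by all quadratic monomials in $\Re y,\Im y$. Using Gr\"obner bases, compute generators $\theta_1,\dots,\theta_m$ of $\bigcap_eI_e$. Put
\[
\Theta:=\theta_1^2+\dots+\theta_m^2,\qquad\psi:=\Re(y\cdot H^0).
\]

Suppose that \eqref{eq} has a holomorphic solution $h$. We may assume that its Taylor coefficients are real. Take as components of $H$ the function $h(\eta)$, then $h_*=0$, then $h_\alpha=\partial^\alpha h(\xi)$ for $|\alpha|\le\delta$, and for $|\alpha|=\delta+1$ the holomorphic remainders in Taylor's formula. Then (a)--(d) hold. For $b:=y\cdot H$, the real-analytic germ $\Re b-\psi$ vanishes on each $S_e$ by \eqref{cond}. So it lies in each ideal $I_e\mathcal A$, where $\mathcal A$ is the ring of real-analytic germs at $0$. As $\mathcal A$ is flat over the polynomial ring, $\bigcap I_e\mathcal A=(\bigcap I_e)\mathcal A$. Hence \eqref{b} holds, and Proposition~\ref{interp}(1) gives a $k$-flat germ.

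Conversely, let $b(x,w)$ be given by Proposition~\ref{interp}(2). Along $S_e$ each $\theta_j$ is $O(s^2)$. So $\Re b-\psi=O(s^2)$ at the points of $\partial\Omega$ over $S_e$. Differentiate at $s=0$. We find that the vector $H(\xi,\eta,w):=\partial b/\partial y|_{y=0}$ satisfies \eqref{cond}, and hence (a)--(d), on the boundary $\{v=\|\xi\|^2+\|\eta\|^2\}$.

By (a), (b) and Lemma~\ref{slices}(3), $h$ is a holomorphic germ in $\eta$ alone, and the $h_\alpha$ with $|\alpha|\le\delta$ are holomorphic germs in $\xi$ alone. The identities (c) and (d) hold on maximally totally real submanifolds of $\C^{2r+1}$ through $0$. They therefore hold for the Taylor series at $0$, with no restriction on the variables. Now (c) gives $h_*=0$ and $h_\alpha=\partial^\alpha h$ for $|\alpha|\le\delta$, and (d) becomes \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
(1) Let $\phi_\pm:=\pm\exp(-1/(\|z\|^2+u^2))$. The inclusion $D_{\phi_+}\subset D_0$ is $k$-flat. If $D_{\phi_-}$ admitted a $k$-flat germ, Lemma~\ref{frames} would give one of the form $\id+O(4)$. Its restriction to $D_0\subset D_{\phi_-}$ is the identity by the local Burns--Krantz theorem. So the germ is the identity, which does not map $D_{\phi_-}$ into $D_0$.

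(2) For $\beta/\pi$ irrational, use \eqref{gadget} with
\[
\Theta:=\big(\Im x_1\cdot\Im(e^{-i\beta}x_1)\big)^2,\qquad\psi:=\frac{\Im x_1}{1-|x_1|^2}.
\]
We claim that a $k$-flat germ exists if and only if the series
\begin{equation}\label{series}
\sum_{j\text{ odd}}c_jx_1^j,\qquad c_j:=-i\,\frac{\sin\beta}{\sin j\beta},
\end{equation}
has positive radius of convergence. Note that $c_j$ is the unique solution of $\Re c_j=0$, $\Re(e^{ij\beta}c_j)=\sin\beta$.

If the series converges to $b$, then $\Re b-\psi$ vanishes on the lines $\R$ and $e^{i\beta}\R$. It is then divisible by the product of their equations, and \eqref{b} holds.

Conversely, let $b$ be as in Proposition~\ref{interp}(2), and set the variables $x_j$, $j\ge2$, equal to zero. For real $s,u$ we have
\[
\Re b(s,u+is^2)=0,\qquad\Re b(e^{i\beta}s,u+is^2)=\frac{s\sin\beta}{1-s^2}.
\]
These identities persist when $b$ is replaced by its odd part $\sum_{j\text{ odd}}\gamma_j(w)x_1^j$. If the coefficients preceding $\gamma_j$ are constant, comparing the coefficients of $s^j$ gives $\gamma_j(u)=c_j$ for real $u$. By induction $\gamma_j\equiv c_j$ for all odd $j$. Thus \eqref{series} is the Taylor series of the odd part of $b(\cdot,iv)$ for small $v>0$, and it converges. This proves the claim.

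By Baire's theorem there is $\beta$, with $\beta/\pi$ irrational, such that $|\sin j\beta|<j^{-j}$ for infinitely many odd $j$. For this $\beta$ no $k$-flat germ exists, and so $\mu_N\le0$ for all $N$. On the other hand, replacing $\psi$ by $\Im x_1\sum_{l\le N}|x_1|^{2l}$ does not change the $2N$-jet of $\phi$. After this replacement a partial sum of \eqref{series} satisfies \eqref{b}. Hence $\mu_N\ge0$ as well.

(3) By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M}, there is an integer polynomial $R(a,\nu_1,\dots,\nu_r)$ such that no algorithm decides, given $a\in\N$, whether $R(a,\cdot)$ has a zero in $\N^r$. Following Denef and Lipshitz \cite{DL}, consider the equation
\[
(1-\xi_1)\cdots(1-\xi_r)\,R(a,\xi_1\partial_1,\dots,\xi_r\partial_r)\,h=1.
\]
A series $h=\sum h_\nu\xi^\nu$ solves it if and only if $R(a,\nu)h_\nu=1$ for all $\nu\in\N^r$. Such a series converges, since $|h_\nu|\le1$. So a holomorphic solution exists exactly when $R(a,\cdot)$ has no zero in $\N^r$. The order of the equation is bounded independently of $a$. Proposition~\ref{pde} now gives (3) in one dimension $n_0$, which does not depend on $k$. For $n>n_0$, add coordinates to $x$ on which $\Theta$ and $\psi$ do not depend, and set them equal to zero after applying Proposition~\ref{interp}(2).
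\end{proof}

\appendix
\section{}

\subsection{The Newton polygon of $\omega_k$}
We keep the notation of Section 2. For related cancellation rules see the Appendix of \cite{BZ}.

\begin{Lem}\label{expose}
Let $S\subset\N^2$ be a set not contained in $\Gamma$. Then for some $\tau>1/2$ the function $\tau j+l$ attains its minimum over $S$ at exactly one point, and this minimum is smaller than its minimum over $\Gamma$.
\end{Lem}

\begin{proof}
Since $\Gamma$ meets both axes, a point of $S\setminus\Gamma$ lies strictly below the line through one of the bounded edges of $\Gamma$. By \eqref{Gamma} this line has slope $-\tau_0$ with $\tau_0\ge1/2$. Take $\tau$ irrational and slightly larger than $\tau_0$.
\end{proof}

\begin{Lem}\label{AMGM}
A smooth germ $\Delta(z,u)$ is $O(\omega_k)$ if and only if $\Delta_{j,l}=0$ for all $(j,l)\notin\Gamma$. In that case, for each $c>0$ there is $C$ such that $|\Delta-\Delta_{8,0}|\le c\|z\|^8+C\omega_k^*$ near $0$.
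\end{Lem}

\begin{proof}
If some $\Delta_{j,l}$ with $(j,l)\notin\Gamma$ is nonzero, Lemma~\ref{expose} provides a curve $(\eps^\tau\xi,\eps)$ along which $\Delta/\omega_k$ is unbounded.

Conversely, a point $(j,l)\in\Gamma$ dominates, in each coordinate, a convex combination of the exponents in \eqref{omega}. Let $\theta$ be the coefficient of $(8,0)$ in this combination. Then $\|z\|^j|u|^l\le\|z\|^{8\theta}(\omega^*_k)^{1-\theta}$ near $0$. If $\theta<1$, Young's inequality bounds this by $c\|z\|^8+C\omega_k^*$ with $c$ as small as we please. If $\theta=1$ and $(j,l)\ne(8,0)$, the monomial is $o(\|z\|^8)$. A Taylor remainder of high order is $o(\omega_k)$. Adding finitely many such estimates completes the proof.
\end{proof}

\subsection{Boundary values on the Siegel domain}

\begin{Lem}\label{slices}
Let $m\ge1$. Let $b$ be holomorphic in $\{(x,w)\in\C^m\times\C:v>\|x\|^2,\ |w|<\eps\}$ and smooth up to $M:=\{v=\|x\|^2,\ |w|<\eps\}$.
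\begin{enumerate}
\item If $b=0$ on $M$, then $b\equiv0$.
\item If $\Re b\le0$ on $M$ and $b=O(2)$, then $b\equiv0$.
\item Let $x=(\xi,\eta)\in\C^r\times\C^r$. If $b$ is real at the points of $M$ with $\eta\in\R^r$, then $b$ is a function of $\eta$ alone, holomorphic near $0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The slices on which $w$ is constant are balls with boundary in $M$. The maximum principle on these balls gives (1). In (2) it gives $\Re b\le0$ everywhere, and the Hopf lemma at $0$ then forces $b\equiv0$.

In (3), apply the maximum principle to $\Im b$ on the balls obtained by fixing $w$ and a real $\eta$. It shows that $b(\cdot,\eta,\cdot)$ is real, hence constant. So $\partial_\xi b$ and $\partial_wb$ vanish for real $\eta$, and therefore identically. As the domain is convex, $b$ is a holomorphic function on its projection $\{\|\eta\|^2<\eps\}$.
\end{proof}

\end{document}
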